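\documentclass[11pt,twoside]{article}
\usepackage{amsmath,amssymb,natbib}

\begin{document}
\title{Limiting the Hardness and Brightness of the WMAP Haze from Neutralino Dark Matter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It has been proposed that neutralinos in the focus point, $A$-funnel and bulk regions of the Constrained Minimal Supersymmetric Standard Model naturally generate the {\it WMAP Haze}. That proposal, and the later calculations that dispute it, rest on individual propagation models. Here we derive limits that hold for entire classes of models. First, we find the hardest electron spectrum that a given injection spectrum can produce, for any source distribution, geometry, diffusion tensor and position-dependent cooling rate. Second, for homogeneous diffusion and any of the standard halo profiles, we prove that the electron index at radius $r$ is at least $2+w-9Kt_{\rm cool}/4r^2$, where $w$ is the least logarithmic slope of the cumulative injection spectrum at higher energies. For neutralinos of 0.3--1.1 TeV annihilating to gauge bosons, with the field and transport coefficients of the original proposal and an unbounded diffusion zone, the microwave index then obeys $\beta\le-2.74$ between $10^\circ$ and $50^\circ$ from the Galactic Center. This holds at any cross section, whereas Planck measures $-2.55\pm0.05$. Faster transport can harden the spectrum. For a smooth cusped halo and fields up to 10 $\mu$G, however, no transport model lets a neutralino above 400 GeV with the thermal cross section reach the luminosity of the Haze, and the 1.1 TeV higgsino supplies less than a tenth of it.
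\end{abstract}

\section{Introduction}

After the known foregrounds are removed from the maps of the Wilkinson Microwave Anisotropy Probe (WMAP), a diffuse glow remains around the Galactic Center \citep{fink04a}. The Planck satellite confirmed this {\it WMAP Haze}, traced it to latitudes of about $35^\circ$, and measured a brightness temperature $T\propto\nu^\beta$ with $\beta=-2.55\pm0.05$ \citep{planck}. Its luminosity between 20 and 60 GHz has been estimated at $(1-5)\times10^{36}$ erg/s \citep{fink04b,ca11}.

One interpretation is synchrotron radiation from the electrons and positrons made in dark matter annihilations \citep{fink04b,hfd07}. \citet{ch08} and \citet{c09} examined this idea in the Constrained Minimal Supersymmetric Standard Model (CMSSM). Using one diffusion model, they concluded that the focus point, $A$-funnel and large-$\tan\beta$ bulk regions reproduce both the spectrum and the intensity.

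Since then, the Haze has been associated with the Fermi bubbles \citep{su10}, and numerical studies have found that annihilation models need large boost factors \citep{cumb09} or have the wrong morphology \citep{lpa10}. \citet{eg16} computed 300 configurations and found the spectra too soft for masses up to 52 GeV, but left heavier particles open. \citet{mz11} studied how hardness varies with angle for specific sources. Each of these studies samples a finite set of models. This is a real limitation, since transport above the inner Galaxy is poorly known and anisotropic diffusion changes the signal substantially \citep{dcw11}.

Here we replace the sampling by inequalities. In Section 2 we derive two limits on the hardness of the signal, which are our main results and which we have not found in the literature, together with a limit on its luminosity. In Section 3 we apply them to the CMSSM. In Section 4 we summarize the results and state what remains open.

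\section{The Hardest and Brightest Haze That Dark Matter Can Generate}

We refer to both charges as electrons. Their steady-state density per unit energy, $n(E,\vec r\,)$, obeys
\begin{equation}
-\kappa(E)\,\vec\nabla\cdot\big[D(\vec r\,)\vec\nabla n-\vec V(\vec r\,)\,n\big]-\frac{\partial}{\partial E}\big[b(E,\vec r\,)\,n\big]=q(\vec r\,)\,g(E).
\label{transport}
\end{equation}
Here $D$ is any diffusion tensor, $\vec V$ is any drift with the same energy dependence $\kappa$, and $b>0$ is the energy loss rate. Boundaries may absorb or reflect. The annihilation rate per unit volume is $q=\langle\sigma v\rangle\rho^2/2m_\chi^2$, and $g$ is the spectrum per annihilation, which vanishes above $m_\chi$. With $N(E)=\int_E^\infty g\,dE'$, we define the slopes
\begin{equation}
p=-\frac{\partial\ln n}{\partial\ln E},\qquad s=-\frac{d\ln g}{d\ln E},\qquad w=-\frac{d\ln N}{d\ln E}=\frac{Eg}{N}.
\end{equation}

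\medskip\noindent{\it From electrons to microwaves}:
An electron in a transverse field $B_\perp$ radiates a spectrum proportional to $B_\perp F(\xi)$, where
\[
F(\xi)=\xi\int_\xi^\infty K_{5/3}(y)\,dy,\qquad \xi=\frac{\nu}{16.1\ {\rm MHz}\,(B_\perp/\mu{\rm G})(E/{\rm GeV})^2}.
\]
The field may have any profile, provided $B_\perp\le B_{\max}$ in the emitting volume. Let $\alpha=-d\ln I_\nu/d\ln\nu=-\beta-2$. Angle brackets will denote an average over positions, pitch angles and energies, weighted by the observed emission. Differentiating $I_\nu$ at fixed $E$, and alternatively at fixed $\xi$, gives two exact identities:
\begin{equation}
\alpha=\langle-\xi F'/F\rangle,\qquad 2\alpha+1=\langle p\rangle .
\label{ident}
\end{equation}

We need the inequality $-\xi F'/F\ge\xi-1/2$. The representation $K_\nu(\xi)=\int_0^\infty e^{-\xi\cosh t}\cosh\nu t\,dt$ shows that $K_{5/3}/K_{3/2}$ decreases. Since $K_{3/2}\propto\xi^{-3/2}(1+\xi)e^{-\xi}$, it follows that $-\xi K_{5/3}'/K_{5/3}\ge\xi+1/2+1/(1+\xi)$. Hence
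\[
\frac{d}{d\xi}\left[\frac{\xi K_{5/3}}{\xi+1/2}-\int_\xi^\infty K_{5/3}\,dy\right]\le-\frac{K_{5/3}}{\xi+1/2}\left(\frac1{1+\xi}-\frac1{1+2\xi}\right)\le0 .
\]
The bracket vanishes at infinity and is therefore non-negative, which is the required inequality.

If $\alpha<1$, we thus have $\langle\xi\rangle<3/2$, and so $\langle E^{-2}\rangle<E_*^{-2}$, where
\begin{equation}
E_*=11\ {\rm GeV}\,(\nu/30\ {\rm GHz})^{1/2}(B_{\max}/10\ \mu{\rm G})^{-1/2}.
\end{equation}
Now suppose that $p\ge P(E)$ throughout the emitting volume, where $P$ is a convex, non-increasing function of $E^{-2}$ and $P(E_*)\le3$. Jensen's inequality and Eq.~(\ref{ident}) give
\begin{equation}
\beta\le-\tfrac12\,[\,3+P(E_*)\,].
\label{convert}
\end{equation}
If instead $\alpha\ge1$, Eq.~(\ref{convert}) holds trivially. It remains to bound $p$.

\medskip\noindent{\it The hardest spectrum in any geometry}:
Let $\bar g(E)>0$ be a comparison spectrum such that, for $E\ge E_0$,
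\begin{itemize}
\item[(i)] $g/\bar g$ is non-increasing, and
\item[(ii)] the depletion rate $\Lambda(E,\vec r\,)=-\bar g^{-1}\partial_E(b\bar g/\kappa)$ is non-decreasing in $E$ at each point.
\end{itemize}
Then $\kappa n/\bar g$ is non-increasing for $E\ge E_0$, at every point and for every $q\ge0$.

To prove this, measure time along each trajectory by $d\eta=\kappa(E)\,dt$. In this clock the spatial motion, including escape, is independent of energy. Along a given path $\vec r(\eta)$, the energy obeys $dE/d\eta=-b/\kappa$. A packet injected with spectrum $g$ therefore evolves by $\partial_\eta f=\partial_E(bf/\kappa)$. The solution of Eq.~(\ref{transport}) is $\kappa n=\int f\,d\Pi$, where $\Pi$ is a positive, energy-independent measure on the paths that end at $\vec r$.

Along each energy trajectory, $d(f/\bar g)/d\eta=-\Lambda f/\bar g$. Two such trajectories on the same spatial path never cross, and both stay above $E_0$ when followed backwards. The higher one starts with the smaller $f/\bar g$ by (i), and is depleted at least as fast by (ii). Hence $f/\bar g$ is non-increasing in $E$ on every path, and so is its integral over $\Pi$. This completes the proof.

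No form has been assumed for $b$. For synchrotron and Thomson losses, $b=b_0(\vec r\,)E^2$, with $\kappa\propto E^\delta$ and $0\le\delta<1$, the result takes a closed form:
\begin{equation}
p(E,\vec r\,)\ \ge\ 2+\inf_{E'\ge E}\,(E'/E)^{1-\delta}\,[\,s(E')+\delta-2\,].
\label{limit1}
\end{equation}
Indeed, call the infimum $c$, and give $\bar g$ the slope $2-\delta+c\,(E/E')^{1-\delta}$ at energies $E'\ge E$. Then (i) holds by the definition of $c$, and $\Lambda$ is independent of energy, so (ii) holds as well.

Eq.~(\ref{limit1}) cannot be improved. Electrons that have all cooled by the same amount satisfy $E^{\delta-1}-E'^{\,\delta-1}={\rm const}$, where $E'$ is the energy at injection. They have $n\propto E^{-2}E'^{\,2-\delta}g(E')$, whose index is the right-hand side of Eq.~(\ref{limit1}) without the infimum. A uniform drift away from a plane source, with $D\to0$, realizes every value of the constant at some distance.

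In particular, if $s\ge s_0\ge2-\delta$, then $p\ge s_0+\delta$. This value is familiar as the escape-dominated limit of homogeneous models \citep[e.g.,][]{lip19}. We see that no anisotropy, inhomogeneity or arrangement of sources can produce anything harder. For example, if $g$ is non-increasing and $E^2g$ is non-increasing above $E_{\rm pk}$, then $s\ge2-2(E_{\rm pk}/E)^2$. Eqs.~(\ref{convert}) and (\ref{limit1}) give
\begin{equation}
\beta\le-\tfrac12(5+\delta)+(E_{\rm pk}/E_*)^2 .
\label{peak}
\end{equation}

\medskip\noindent{\it The hardest spectrum for a finite diffusion length}:
Eq.~(\ref{limit1}) says little about spectra with a hard shelf, such as that from $W\to e\nu$. For these we use the fact that electrons seen far from the cusp cannot all be young.

Take $\vec V=0$, a uniform diffusion coefficient $K=K_0E^\delta$ and a uniform loss rate $b=b_0E^2$. Let electrons escape freely at heights $z=\pm L$, where $L$ may be infinite. Define $t_{\rm cool}=E/b$ and $\ell^2(E)=Kt_{\rm cool}$. We require only that $\rho^2$ be a positive superposition of centered Gaussians,
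\begin{equation}
\rho^2(r)=\int e^{-r^2/4t_0}\,d\omega(t_0),\qquad d\omega\ge0 .
\label{mix}
\end{equation}
By Bernstein's theorem, this holds whenever $\rho^2$ is completely monotone in $r^2$. That property is preserved by products and by replacing the argument with a power of it between 0 and 1. It therefore holds for generalized NFW profiles of any inner slope $0\le\gamma<3/2$, and for Einasto, Burkert and cored isothermal profiles.

For all such halos, we show that
\begin{equation}
p(E,\vec r\,)\ \ge\ 2+\inf_{E'\ge E}\,(E'/E)^{1-\delta}\,w(E')\ -\ \ell^2(E)\,\mu(\vec r\,),
\label{limit2}
\end{equation}
\begin{equation}
\mu(\vec r\,)=\frac{9}{4r^2}+\frac{3\pi^2}{4L^2\cos^2(\pi z/2L)} .
\label{mu}
\end{equation}

Following \citet{syr59}, introduce $\lambda=\ell^2(E)/(1-\delta)$, and write $\Psi(\lambda)=N(E)$ and $C=bn$. Eq.~(\ref{transport}) becomes $\partial_\lambda C=\nabla^2C+q\Psi'$. Its solution is
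\begin{equation}
C(\lambda,\vec r\,)=\int_0^\lambda u(\lambda-t,\vec r\,)\,\Psi'(t)\,dt,
\label{duhamel}
\end{equation}
where $u$ solves the heat equation with $u(0)=q$ and $u=0$ at $z=\pm L$.

The first step is a differential Harnack inequality in the spirit of \citet{ly86}:
\begin{equation}
\partial_tu\ge-\mu(\vec r\,)\,u .
\label{harnack}
\end{equation}
It is linear in $u$, so it suffices to prove it for one Gaussian in Eq.~(\ref{mix}). Put $T=t+t_0$. Without walls, $u\propto T^{-3/2}e^{-r^2/4T}$, and
\begin{equation}
\partial_t\ln u=-\frac{3}{2T}+\frac{r^2}{4T^2}=\Big(\frac{r}{2T}-\frac{3}{2r}\Big)^2-\frac{9}{4r^2}.
\label{square}
\end{equation}

With walls, only the vertical factor of $u$ changes. Write it as $e^{h(t,z)}$. Its ratio to the free solution is the probability that a Brownian bridge from $z$ to $0$, of duration $T$, stays inside the slab up to time $t$. The bridge is a centered Gaussian process shifted by an amount proportional to $z$. By the inequality of \citet{and55}, this probability is even in $z$ and non-increasing in $|z|$. Hence $zh_z\le-z^2/2T$.

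Next, $Y=-h_{zz}$ obeys $Y_t=Y_{zz}+2h_zY_z-2Y^2$ and starts at $1/2t_0$. For $L'<L$ and $k=\pi/2L'$, let $W=3k^2\sec^2kz$. Since $W''\le2W^2$ and $h_zW'\le0$, the function $1/2T+W$ is a strict supersolution. It exceeds $Y$ initially, and it diverges at $z=\pm L'$, where $Y$ is finite. The maximum principle gives $Y\le1/2T+W$, and we let $L'\to L$. Therefore
\[
h_t=h_z^2-Y\ \ge\ \frac{z^2}{4T^2}-\frac1{2T}-W .
\]
Adding the horizontal factor reproduces Eq.~(\ref{square}) with the extra term $-W$. This proves Eq.~(\ref{harnack}).

The second step turns Eq.~(\ref{harnack}) into a spectral slope. Fix $\vec r$. The measure $d\zeta=[\,q\,\delta_{\rm D}(t)+\partial_tu+\mu u\,]\,dt$, with $\delta_{\rm D}$ the Dirac function, is positive, and $u(t)=\int_0^te^{-\mu(t-t')}d\zeta(t')$. Substituting in Eq.~(\ref{duhamel}),
\[
C(\lambda)=\int_0^\lambda\Phi(\lambda-t)\,d\zeta(t),\qquad \Phi(t)=\int_0^te^{-\mu(t-t')}\Psi'(t')\,dt'\le\Psi(t).
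\]
Let $c\ge0$ be the infimum of $\Psi'/\Psi$ over $t\le\lambda$. On this range,
\[
\Phi'=\Psi'-\mu\Phi\ge c\Psi-\mu\Phi\ge(c-\mu)\Phi .
\]
Since $\Phi(0)=0$, we obtain $\partial_\lambda C\ge(c-\mu)C$. Finally, $p-2=\ell^2(E)\,\partial_\lambda\ln C$, and $\Psi'/\Psi=w(E')/\ell^2(E')$. This proves Eq.~(\ref{limit2}).

A line of sight at an angle $\theta<90^\circ$ from the Galactic Center has $r\ge R=R_\odot\sin\theta$. For $L=\infty$ and any field profile we may thus use $\mu=9/4R^2$. If the field statistics are uniform, we can do better by integrating $u$ along the line of sight first. With $d=R_\odot\cos\theta$ and $y=d/2\sqrt T$, each Gaussian gives $T^{-1}e^{-R^2/4T}(1+{\rm erf}\,y)$. The logarithmic derivative of the first two factors is at least $-1/R^2$. That of the last is at least $-4y^3e^{-y^2}/(\sqrt\pi d^2)>-1/d^2$. The second step is unchanged, so the column density obeys Eq.~(\ref{limit2}) with
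\begin{equation}
\mu=\frac1{R^2}+\frac1{d^2}=\frac{4}{R_\odot^2\sin^22\theta}.
\label{mulos}
\end{equation}

\medskip\noindent{\it The brightest signal}:
To limit the intensity we use the classical calorimeter argument \citep{volk89,ru08}, allowing the field to vary along each trajectory. We need neither Eq.~(\ref{transport}) nor any other transport law. We assume only that electrons do not gain energy.

Because of scattering on the microwave background, at most a fraction $f_B=B_\perp^2/(B_\perp^2+B_r^2)$ of each energy loss goes into synchrotron radiation, where $B_r=2.65\ \mu$G. Its distribution in $\ln\nu$ is $\varphi=(9\sqrt3/8\pi)\,\xi F(\xi)$. This function has unit integral and a single peak, of height $\varphi_0<0.43$. Let $\Gamma$ be the total annihilation rate and $M=\max_E EN(E)$. Then
\[
\nu L_\nu\le\Gamma\int dE\,N(E)\max_{B_\perp}f_B\varphi\le\Gamma M\int d\ln E\,\max_{B_\perp}f_B\varphi .
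\]
Write $f_B$ as the integral of its derivative, so that
\[
\max_{B_\perp} f_B\varphi\le\int_0^{B_{\max}}dB'\,\frac{df_B}{dB'}\max_{B'\le B_\perp\le B_{\max}}\varphi .
\]
Since $\varphi$ has a single peak, the inner maximum integrates over $\ln E$ to $\frac12[1+\varphi_0\ln(B_{\max}/B')]$. Integrating by parts in $B'$,
\begin{equation}
\nu L_\nu\le{\cal F}\,\Gamma M,\qquad {\cal F}=\frac12f_B(B_{\max})+\frac{\varphi_0}{4}\ln\Big(1+\frac{B_{\max}^2}{B_r^2}\Big).
\label{limit3}
\end{equation}
We find ${\cal F}=0.76$ for $B_{\max}=10\ \mu$G, and only $1.3$ for 100 $\mu$G. In a uniform medium, ${\cal F}$ may be replaced by half of the synchrotron share of the losses.

\section{The Constrained Minimal Supersymmetric Standard Model and the WMAP Haze}

We adopt $R_\odot=8.2$ kpc, $\nu=30$ GHz and $B_{\max}=10\ \mu$G, the field strength used by \citet{c09}. All numbers below are evaluations of closed formulas and published fits.

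For gauge boson final states, \citet{his06} fit the positron yield by $dN_{e^+}/dx=\exp\sum_{j=0}^7c_j(\ln x)^j$, where $x=E/m_\chi$. The fit applies for $m_\chi\gtrsim300$ GeV and $x\gtrsim10^{-3}$. The values of $-c_j$ are
\begin{align*}
WW:\ \ &2.28838,\ 0.605364,\ 0.287614,\ 0.762714,\\
&0.319561,\ 0.0583274,\ 0.00503555,\ 0.00016691;\\
ZZ:\ \ &2.75588,\ 0.45725,\ 0.141373,\ 0.905392,\\
&0.444098,\ 0.0936451,\ 0.00942148,\ 0.000369777.
\end{align*}
Table~\ref{tabw} gives the resulting slopes. Both channels, and hence any mixture of them, satisfy
\begin{equation}
w\ge0.8-(0.003/x)^2 .
\label{wbound}
\end{equation}
Below $x=0.0033$ this holds trivially because $w\ge0$, so the low-energy end of the fit is not needed. Counting both charges, the same fits give $M\le0.064\,m_\chi$.

\begin{table}[t]
\centering
\begin{tabular}{lcccccccc}
\hline
$-\ln x$ & 1 & 1.5 & 2 & 3 & 4 & 4.5 & 5 & 5.5\\
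\hline
$x\,dN_{e^+}/dx$ ($WW$) & 0.084 & 0.113 & 0.188 & 0.616 & 1.45 & 1.87 & 2.21 & 2.45\\
$N_{e^+}$ ($WW$) & 0.087 & 0.134 & 0.207 & 0.570 & 1.59 & 2.42 & 3.44 & 4.62\\
$w$ ($WW$) & 0.97 & 0.84 & 0.91 & 1.08 & 0.92 & 0.77 & 0.64 & 0.53\\
$w$ ($ZZ$) & 1.03 & 0.97 & 1.10 & 1.25 & 1.00 & 0.84 & 0.71 & 0.58\\
Eq.~(\ref{wbound}) & 0.80 & 0.80 & 0.80 & 0.80 & 0.77 & 0.73 & 0.60 & 0.26\\
\hline
\end{tabular}
\caption{Slopes of the cumulative injection spectra. The integrals use Simpson's rule with a step of $1/2$ in $\ln x$. For $-\ln x<1$, $w$ exceeds 0.9.}
\label{tabw}
\end{table}

Eqs.~(\ref{limit2}) and (\ref{wbound}) give $p\ge2.8-(0.003\,m_\chi/E)^2-\ell^2(E)\mu$, which is convex and non-increasing in $E^{-2}$. For $0.3\le m_\chi/{\rm TeV}\le1.1$, Eq.~(\ref{convert}) then yields
\begin{equation}
\beta\le-2.855+\tfrac12\,\ell^2(E_*)\,\mu ,
\label{betamax}
\end{equation}
where $\mu$ takes its largest value over the emitting region. Neither the cross section nor a constant boost factor appears.

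\citet{c09} used $K=10^{28}(E/{\rm GeV})^{0.33}$ cm$^2$/s and $b_0=5\times10^{-16}$ GeV$^{-1}$ s$^{-1}$, for which $\ell^2(E_*)=0.42$ kpc$^2$. The MAX model, $K=2.3\times10^{28}(E/{\rm GeV})^{0.46}$ cm$^2$/s \citep[see][]{eg16}, gives $1.32$ kpc$^2$ with the same $b_0$. Table~\ref{tabb} lists the limits. For the first of these models, with a uniform field, every direction between $10^\circ$ and $50^\circ$ is softer than the Planck value by at least $3.8\sigma$. Conversely, to reach even $\beta=-2.65$ at $\theta=20^\circ$ requires $\ell^2\ge2.8$ kpc$^2$ in a uniform field, and $\ell^2\ge1.4$ kpc$^2$ for any field profile.

\begin{table}[t]
\centering
\begin{tabular}{llccc}
\hline
$\ell^2(E_*)$ & Field & $\theta=10^\circ$ & $20^\circ$ & $30^\circ$\\
\hline
0.42 kpc$^2$ & uniform & $-2.74$ & $-2.82$ & $-2.83$\\
0.42 kpc$^2$ & any profile & $-2.62$ & $-2.79$ & $-2.82$\\
1.32 kpc$^2$ & uniform & $-2.51$ & $-2.75$ & $-2.80$\\
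1.32 kpc$^2$ & any profile & $-2.12$ & $-2.66$ & $-2.76$\\
\hline
\end{tabular}
\caption{Upper limits on $\beta$ for $WW$ and $ZZ$ final states, $m_\chi=0.3$--1.1 TeV, $L=\infty$ and any halo of the form (\ref{mix}). Walls at $L=15$ kpc, with the emission confined to $|z|\le6$ kpc, raise the ``any profile'' rows by about 0.01 and 0.03.}
\label{tabb}
\end{table}

For the luminosity we take a generalized NFW halo with $\gamma=1.2$, as in the original proposal, with $r_s=20$ kpc and a local density of 0.4 GeV/cm$^3$. Counting the entire halo, $\int\rho^2dV=1.54\times10^{68}$ GeV$^2$/cm$^3$. Eq.~(\ref{limit3}) becomes
\begin{equation}
\nu L_\nu\le3.7\times10^{36}\ {\rm erg/s}\ \times{\cal F}\,\frac{M}{0.1\,m_\chi}\,\frac{100\ {\rm GeV}}{m_\chi}\,\frac{\langle\sigma v\rangle}{3\times10^{-26}\ {\rm cm^3/s}} .
\label{lum}
\end{equation}
The 20--60 GHz band spans about one $e$-fold, so we compare this with $10^{36}$ erg/s, the low end of the estimated range.

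For quark final states we estimate $M$ from the photon fits $dN_\gamma/dx=ax^{-3/2}e^{-cx}$ of \citet{fmw01}, with $(a,c)=(1.0,10.7)$ for $b\bar b$ and $(1.1,15.1)$ for $t\bar t$. These carry energies of $0.54\,m_\chi$ and $0.50\,m_\chi$, and have $\max xN_\gamma=0.36a/\sqrt c\le0.11$. By isospin, pions yield one electron per photon. The photon's share of the pion energy is uniformly distributed, while the electron's share has a decreasing distribution with mean 0.265 \citep{kab06}. The pionic electron spectrum is thus a superposition of photon spectra scaled down by a mean factor of 0.53. It carries at least $0.26\,m_\chi$ and contributes at most $0.06\,m_\chi$ to $M$.

All electrons together carry no more than about $0.4\,m_\chi$ \citep{pppc}. The remainder has a decreasing spectrum when its parents are relativistic, and so contributes at most half of its energy to $M$. We obtain $M\lesssim0.13\,m_\chi$. This value also covers $b\bar b$ with a 15\% admixture of $\tau^+\tau^-$.

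We can now return to the regions classified by \citet{c09}. Unless stated otherwise, we take $\langle\sigma v\rangle=3\times10^{-26}$ cm$^3$/s.
\begin{itemize}
\item {\it The focus point region}: For gauge boson final states, Table~\ref{tabb} applies at any annihilation rate. Under any transport, $\nu L_\nu\le6\times10^{35}$ erg/s for $m_\chi\ge300$ GeV. The part of this region that survives collider and direct searches has a higgsino of about 1.1 TeV \citep{ell23}, with $\langle\sigma v\rangle\simeq1.3\times10^{-26}$ cm$^3$/s \citep{des23}. It supplies at most 7\% of the Haze, or 12\% if fields of 100 $\mu$G are allowed.

\item {\it The $A$-funnel region}: Under any transport, $\nu L_\nu\lesssim9\times10^{35}\,(400\ {\rm GeV}/m_\chi)$ erg/s. The same limit applies to focus point models that annihilate to $t\bar t$. At large $\tan\beta$, searches for $A\to\tau^+\tau^-$ push $m_A$ above 1.5 TeV in a standard benchmark \citep{atlas20}. Then $m_\chi\gtrsim750$ GeV, and at most about half of the Haze can be supplied.

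\item {\it The bulk region}: With a uniform field and the central synchrotron share of 0.25 adopted by \citet{c09}, the proposed window of 125--300 GeV gives $\nu L_\nu\lesssim5\times10^{35}$ erg/s. This holds for any diffusion coefficient, wind or halo thickness.

\item {\it The stau coannihilation region}: The cross section is far below the thermal value, and Eq.~(\ref{lum}) supports the earlier finding that the signal is too faint.
\end{itemize}

\section{Discussion and Conclusions}

We have shown that the hardness of an annihilation signal can be bounded without choosing a halo or a field profile. Eq.~(\ref{limit1}) is the best possible limit over all geometries governed by Eq.~(\ref{transport}). Eq.~(\ref{limit2}) holds for all of the standard halos in a homogeneous medium, and reduces the particle physics to the single slope $w$. For the focus point, it shows that the Planck spectrum requires a diffusion length well above the one originally assumed, whatever the annihilation rate. If transport is fast enough to evade this, Eq.~(\ref{limit3}) still leaves a thermal neutralino above 400 GeV too faint. The spectral limits also apply to astrophysical sources. By Eq.~(\ref{peak}), no steady source with an injection spectrum of $E^{-2}$ or steeper gives $\beta>-2.75$ when $\delta=1/2$.

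These conclusions have the following limits.
\begin{itemize}
\item Reacceleration is excluded throughout. The spectral limits also exclude a wind combined with energy-dependent diffusion, and Eq.~(\ref{limit2}) assumes uniform Thomson-regime losses.
\item The wall term in Eq.~(\ref{mu}) is too large to be useful for the 3 kpc slab of \citet{c09}. Eqs.~(\ref{limit1}) and (\ref{limit3}) do apply there. Such a slab reaches only $20^\circ$ in latitude at the distance of the Galactic Center, well short of the observed Haze.
\item We have checked Eq.~(\ref{wbound}) only for gauge bosons. Eq.~(\ref{betamax}) extends to any other channel that satisfies it, but we do not claim it for quarks.
\item The measured index has systematic uncertainties. Subtracting a 408 MHz template can harden it \citep{mz11}, and an analysis including QUIJOTE data finds $\beta=-2.79\pm0.08$ \citep{gui23}, which Table~\ref{tabb} would not exclude. The luminosity limit does not use the index, but it scales with $\langle\sigma v\rangle\int\rho^2dV$.
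\item Our arguments alone do not exclude a light or strongly boosted neutralino combined with favorable transport and fields, nor a subdominant contribution to the Haze.
\end{itemize}

A measurement of the index at $20^\circ$--$30^\circ$ from the Galactic Center would be the most useful next step, since Eq.~(\ref{betamax}) is least sensitive to diffusion there.

\begin{thebibliography}{}
\bibitem[Anderson(1955)]{and55} Anderson, T. W. 1955, Proc. Amer. Math. Soc., 6, 170
\bibitem[ATLAS Collaboration(2020)]{atlas20} ATLAS Collaboration 2020, Phys. Rev. Lett., 125, 051801
\bibitem[Caceres(2009)]{c09} Caceres, G. 2009, arXiv:0906.4306
\bibitem[Caceres \& Hooper(2008)]{ch08} Caceres, G., \& Hooper, D. 2008, arXiv:0808.0508
\bibitem[Cirelli et al.(2011)]{pppc} Cirelli, M., et al. 2011, JCAP, 03, 051
\bibitem[Crocker \& Aharonian(2011)]{ca11} Crocker, R. M., \& Aharonian, F. 2011, Phys. Rev. Lett., 106, 101102
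\bibitem[Cumberbatch et al.(2009)]{cumb09} Cumberbatch, D. T., Zuntz, J., Eriksen, H. K., \& Silk, J. 2009, arXiv:0902.0039
\bibitem[Dessert et al.(2023)]{des23} Dessert, C., Foster, J. W., Park, Y., Safdi, B. R., \& Xu, W. L. 2023, Phys. Rev. Lett., 130, 201001
\bibitem[Dobler et al.(2011)]{dcw11} Dobler, G., Cholis, I., \& Weiner, N. 2011, ApJ, 741, 25
\bibitem[Egorov et al.(2016)]{eg16} Egorov, A. E., Gaskins, J. M., Pierpaoli, E., \& Pietrobon, D. 2016, JCAP, 03, 060
\bibitem[Ellis et al.(2023)]{ell23} Ellis, J., Olive, K. A., Spanos, V. C., \& Stamou, I. D. 2023, Eur. Phys. J. C, 83, 246
\bibitem[Feng et al.(2001)]{fmw01} Feng, J. L., Matchev, K. T., \& Wilczek, F. 2001, Phys. Rev. D, 63, 045024
\bibitem[Finkbeiner(2004a)]{fink04a} Finkbeiner, D. P. 2004a, ApJ, 614, 186
\bibitem[Finkbeiner(2004b)]{fink04b} Finkbeiner, D. P. 2004b, arXiv:astro-ph/0409027
\bibitem[Guidi et al.(2023)]{gui23} Guidi, F., et al. 2023, arXiv:2301.05115
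\bibitem[Hisano et al.(2006)]{his06} Hisano, J., Matsumoto, S., Saito, O., \& Senami, M. 2006, Phys. Rev. D, 73, 055004
\bibitem[Hooper et al.(2007)]{hfd07} Hooper, D., Finkbeiner, D. P., \& Dobler, G. 2007, Phys. Rev. D, 76, 083012
\bibitem[Kelner et al.(2006)]{kab06} Kelner, S. R., Aharonian, F. A., \& Bugayov, V. V. 2006, Phys. Rev. D, 74, 034018
\bibitem[Li \& Yau(1986)]{ly86} Li, P., \& Yau, S.-T. 1986, Acta Math., 156, 153
\bibitem[Linden et al.(2010)]{lpa10} Linden, T., Profumo, S., \& Anderson, B. 2010, arXiv:1004.3998
\bibitem[Lipari(2019)]{lip19} Lipari, P. 2019, arXiv:1810.03195
\bibitem[McQuinn \& Zaldarriaga(2011)]{mz11} McQuinn, M., \& Zaldarriaga, M. 2011, MNRAS, 414, 3577
\bibitem[Planck Collaboration(2013)]{planck} Planck Collaboration 2013, A\&A, 554, A139
\bibitem[Regis \& Ullio(2008)]{ru08} Regis, M., \& Ullio, P. 2008, Phys. Rev. D, 78, 043505
\bibitem[Su et al.(2010)]{su10} Su, M., Slatyer, T. R., \& Finkbeiner, D. P. 2010, ApJ, 724, 1044
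\bibitem[Syrovatskii(1959)]{syr59} Syrovatskii, S. I. 1959, Sov. Astron., 3, 22
\bibitem[V\"olk(1989)]{volk89} V\"olk, H. J. 1989, A\&A, 218, 67
\end{thebibliography}

\end{document}
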